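# Variation of GIT Quotients from the Numerical Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Dolgachev and Hu on the variation of geometric invariant theory quotients: the finite polyhedral chamber decomposition of the $G$-ample cone, and the description of a wall crossing by weighted projective spaces. From invariant theory we use only the existence of quotients, the Hilbert–Mumford criterion and complete reducibility. The first theorem follows because one finite set of one-parameter subgroups tests stability for all polarizations. The second follows by extending invariant sections from an affine space transversal to a closed orbit.

**Table of contents**

- §0. Introduction
- §1. Walls and chambers
  - §1.1. Preliminaries
  - §1.2. A finite numerical criterion
  - §1.3. GIT-equivalence classes
- §2. Crossing a wall
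  - §2.1. The two morphisms
  - §2.2. A transversal to a closed orbit
  - §2.3. The fibres
  - §2.4. Weights and dimensions

## §0. Introduction

**0.1** *Motivation.* Let a connected reductive group $G\neq\{1\}$ act on an irreducible projective variety $X$ over $\mathbf C$. Every ample $G$-linearized line bundle $L$ yields a quotient $X^{ss}(L)/\!/G$. Dolgachev and Hu **[DH]** and Thaddeus **[Th]** determined how this quotient depends on $L$. Their proofs rest on the stratification of the unstable locus or on Luna's slice theorem. Our purpose is to prove Theorems 0.2.3 and 0.2.5 of **[DH]** with neither. References to **[DH]** follow the numbering of its arXiv text.

**0.2** *Main results.* Let $NS^G(X)$ be the group of $G$-linearized line bundles modulo homological equivalence. Let $A\subset NS^G(X)_{\mathbf R}$ be the open convex cone of positive combinations of ample classes, which we assume nonempty. The *$G$-ample cone* $C^G(X)\subset A$ is spanned by the ample $L$ with $X^{ss}(L)\neq\emptyset$. The numerical function $M^l(x)$, recalled in 1.1.2, defines the sets
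$$X^{ss}(l)=\{x: M^l(x)\le 0\},\qquad X^{s}(l)=\{x: M^l(x)<0\}\qquad (l\in A).$$

**0.2.1 Definition.** A *wall* is a set $H(x)=\{l\in C^G(X): M^l(x)=0\}$ with $\dim G_x>0$. Group the points of $C^G(X)$ according to the collection of walls on which they lie, and take connected components. A component is a *chamber* if the collection is empty, and a *cell* otherwise. Two points of $C^G(X)$ are *GIT-equivalent* if they have the same semistable set.

**0.2.2 Theorem.**

(i) *The walls, chambers, cells and GIT-equivalence classes are finite in number.*

(ii) *Each chamber is cut out of $A$ by finitely many strict rational linear inequalities. Its closure in $A$ is cut out by the corresponding weak inequalities.*

(iii) *A GIT-equivalence class is a chamber, or else a union of cells which all lie on the same walls.*

0.2.3 A point $x$ is *pivotal* for a wall $H$ if $H=H(x)$ and $H\neq H(y)$ for all $y\in\overline{G\cdot x}\setminus G\cdot x$. We call $H$ *truly faithful* if $G_x\cong\mathbf C^*$ for all its pivotal points. Chambers $C^+,C^-$ whose closures contain a cell $F$ are *relevant* to $F$ if some segment $[l_-,l_+]$ has an interior point $l_0\in F$ with $[l_-,l_0)\subset C^-$ and $(l_0,l_+]\subset C^+$. By 0.2.2, notation such as $X^{ss}(F)$ and $X^s(C^\pm)$ is unambiguous. Fibres of morphisms carry their reduced structure.

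**0.2.4 Variation Theorem.** *Let $X$ be nonsingular and let $C^+,C^-$ be relevant to a cell $F$. Suppose that every wall containing $F$ is truly faithful. Put $\Sigma_0=(X^{ss}(F)\setminus X^s(F))/\!/G$. Then $X^s(C^\pm)\subset X^{ss}(F)$, and the induced morphisms*
$$f^\pm: X^s(C^\pm)/\!/G\longrightarrow X^{ss}(F)/\!/G$$
*have the following properties.*

(i) *They are birational, and are isomorphisms over the complement of $\Sigma_0$.*

(ii) *Over a connected component $\Sigma_0'$ of $\Sigma_0$, all fibres of $f^\pm$ are isomorphic to one weighted projective space, of dimension $d_\pm$ say.*

(iii) $d_++d_-+1=\operatorname{codim}\Sigma_0'$.

*If the pivotal stabilizers are only assumed to have identity component $\mathbf C^*$, the same holds, except that each fibre is a quotient of that weighted projective space by a finite group.*

We do not need the assumption of **[DH]** that all walls are proper, nor that $F$ lies on only one wall. Two points of terminology are discussed in 1.3.4 and 2.4.3.

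**0.3** *Earlier work.* Torus actions were treated by Brion and Procesi **[BP]**. The proof in **[DH]** uses moment maps, the theorems of Kempf and Ness on adapted subgroups, the Hesselink–Kirwan strata and the Białynicki-Birula decomposition. Ressayre **[Re]** gave an algebraic treatment of the chambers, which starts from the finiteness of the set of Hesselink strata. Thaddeus **[Th]** reduces to torus actions through an auxiliary variety and applies the slice theorem **[Lu]**. These two papers also contain finer results, namely the fan structure and the local structure of the flip, which we do not reprove. Białynicki-Birula **[BB2]** and, by an elementary argument, Schmitt **[Sc]** also proved that there are finitely many semistable sets.

Several ideas below are borrowed.

- Subdividing the space of one-parameter subgroups to obtain a finite test is classical; see **[Se]** and, for a family of linearizations, **[GM]**. Such a subdivision also occurs in **[Hu]** and **[DH**, 1.3.8**]**.
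- The use of completeness in 1.3.1, 1.3.3 and 2.3.3 follows **[DH]** and **[Re]**.
- The transversal of 2.2.1 is the elementary first step of Luna's construction, and Lemma 2.2.3 is a one-point case of **[BB1]**.
- Filtering by powers of the ideal of a closed orbit is familiar from proofs of Luna's fundamental lemma; see **[Lu]** and Knop's appendix to **[Sl]**.

The simplification lies in two places. First, the finite test set of a single embedding works for every real class $l$ (1.2.3). This gives finiteness, rationality and semicontinuity at once, and replaces the theory of strata. Second, sections on a positively graded affine space can be extended in finitely many steps (2.3.2). This gives projective coordinates on the fibre, and replaces the slice theorem.

## §1. Walls and chambers

**1.1** *Preliminaries.*

1.1.1 We use the following facts from **[MFK**, Chapter 1**]**. For $L$ ample, $X^{ss}(L)$ is open, and there is an affine surjection $\pi:X^{ss}(L)\to X^{ss}(L)/\!/G$ onto a projective variety. It is a categorical quotient over every open set, and it takes disjoint closed invariant sets to disjoint closed sets. Each fibre contains one closed orbit, which lies in the closure of every orbit of that fibre. The set $X^s(L)$ consists of the points with finite stabilizer whose orbit is closed in $X^{ss}(L)$. It is the preimage of an open set, over which the fibres are single orbits.

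Rational representations of a reductive group, connected or not, are completely reducible. So taking invariants preserves surjections.

1.1.2 Let $\lambda$ be a one-parameter subgroup, $X^\lambda$ its fixed locus, and $x_\lambda=\lim_{t\to0}\lambda(t)\cdot x$. Let $\mu^L(x,\lambda)$ be the weight of $\lambda$ on the fibre of $L^{-1}$ at $x_\lambda$. It depends on $x$ only through the connected component of $X^\lambda$ containing $x_\lambda$, and
$$\mu^L(g\cdot x,g\lambda g^{-1})=\mu^L(x,\lambda).$$
The weight is read off from the equivariant first Chern class, so it depends only on the class of $L$ in $NS^G(X)$. We thus obtain a rational linear form $\mu^\bullet(x,\lambda)$ on the finite-dimensional space $NS^G(X)_{\mathbf R}$.

Fix a maximal torus $T$ and a Weyl-invariant Euclidean norm on $\mathcal X_*(T)_{\mathbf R}$. Extend the norm to all one-parameter subgroups by conjugation, and put
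$$M^l(x)=\sup_{\lambda\neq 1}\ \mu^l(x,\lambda)/\|\lambda\|.$$
The Hilbert–Mumford criterion **[MFK**, Theorem 2.1**]** says that, for ample $L$, a point $x$ is semistable (resp. stable) if and only if $\mu^L(x,\lambda)\le0$ (resp. $<0$) for all $\lambda\ne1$.

**1.2** *A finite numerical criterion.*

1.2.1 Fix one equivariant embedding $X\subset\mathbf P(V)$, and let $\chi_i$ be the distinct weights of $T$ on $V$. The hyperplanes $\chi_i=\chi_j$ divide $\mathcal X_*(T)_{\mathbf R}$ into finitely many closed rational polyhedral cones $\sigma$ with nonempty interior. Choose a finite set $\Lambda$ of nontrivial one-parameter subgroups of $T$ which contains generators of every $\sigma$.

**1.2.2 Lemma.** *For all $x\in X$ and $l\in NS^G(X)_{\mathbf R}$, the function $\lambda\mapsto\mu^l(x,\lambda)$ is linear on each $\sigma$.*

*Proof.* Write $x=[\sum_{i\in J}v_i]$ with $v_i\neq0$ of weight $\chi_i$. One of these weights, say $\chi_k$, is smaller than all the others throughout the interior of $\sigma$. Put $y=[v_k]$.

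For any $\lambda\in\sigma$ the weight $\chi_k$ is still minimal, so $v_k$ occurs in $x_\lambda$. Hence $y=\lim_{t\to0}\nu(t)\cdot x_\lambda$ for $\nu$ in the interior of $\sigma$. Thus $y$ and $x_\lambda$ lie in the same connected component of $X^\lambda$, and $\mu^l(x,\lambda)=\mu^l(y,\lambda)$. The right side is linear in $\lambda$, because $T$ fixes $y$. ∎

**1.2.3 Proposition.** *Put $\mathcal F_x=\{\mu^\bullet(g\cdot x,\lambda): g\in G,\ \lambda\in\Lambda\}$. Then $\mathcal F=\bigcup_{x\in X}\mathcal F_x$ is a finite set of rational linear forms, and $M^l(x)$ has the same sign (positive, zero or negative) as*
$$m_x(l)=\max_{\varphi\in\mathcal F_x}\varphi(l).$$

*Proof.* Each $\lambda\in\Lambda$ contributes at most one form for each connected component of $X^\lambda$. So $\mathcal F$ is finite.

By definition, $M^l(x)\ge m_x(l)/\|\lambda\|$ for some $\lambda\in\Lambda$. For a bound in the other direction, write an arbitrary one-parameter subgroup as $g^{-1}\lambda g$, where $\lambda=\sum c_i\lambda_i$, $c_i\ge0$, and the $\lambda_i\in\Lambda$ lie in one cone. By 1.2.2,
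$$\mu^l(x,g^{-1}\lambda g)=\sum c_i\,\mu^l(g\cdot x,\lambda_i)\le m_x(l)\sum c_i .$$
If $R$ is the largest norm of an element of $\Lambda$, then $\sum c_i\ge\|\lambda\|/R$. Hence $M^l(x)\le m_x(l)/R$ whenever $m_x(l)\le0$. The two bounds prove the assertion. ∎

For fixed $l$, only finitely many linear functions occur in 1.2.2, since $\mathcal F$ is finite. So $M^\bullet(x)$ is finite and convex, hence continuous. It therefore agrees with the function that **[DH]** define on real classes by continuity.

Call a *sign class* a maximal subset of $A$ on which every form in $\mathcal F$ has constant sign. The sign classes are finitely many convex cones, and $X^{ss}(l)$ and $X^s(l)$ are constant on each.

**1.2.4 Corollary.**

(i) *Every sign class contains the class of an ample bundle. Hence 1.1.1 applies to every $l\in A$.*

(ii) $C^G(X)=\{l\in A: X^{ss}(l)\neq\emptyset\}$.

(iii) *For $l\in A$ and all $l'$ near $l$, we have $X^s(l)\subset X^s(l')\subset X^{ss}(l')\subset X^{ss}(l)$.*

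*Proof.* A sign class is an open cone in a rational subspace, so each of its points is a positive combination of its rational points. A rational point of $A$ has a multiple which is an ample class. This proves (i) and the inclusion $\supset$ in (ii). The other inclusion holds because the $m_x$ are convex and positively homogeneous, and finitely many nonempty open subsets of $X$ always meet. Part (iii) holds because the functions $m_x$ are continuous and finite in number. ∎

**1.3** *GIT-equivalence classes.*

**1.3.1 Lemma.** *Let $l,l'\in C^G(X)$ and $X^{ss}(l)\subset X^{ss}(l')$. The induced morphism $f:X^{ss}(l)/\!/G\to X^{ss}(l')/\!/G$ is surjective, and it is an isomorphism over $X^s(l')/G$.*

*Proof.* The image is dense because $X$ is irreducible, and closed because the source is projective. So $X^{ss}(l)$ meets every fibre of the quotient map of $X^{ss}(l')$. In particular it contains $X^s(l')$. Over $X^s(l')/G$, both the source and the target of $f$ are then categorical quotients of $X^s(l')$. ∎

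1.3.2 A point $x$ with infinite stabilizer is never stable, so its wall is
$$H(x)=\{l\in A: x\in X^{ss}(l)\}=\{l\in A: m_x(l)\le0\}.$$
Thus $X^{ss}(l)$ determines the walls through $l$. By 1.1.1 it also determines $X^s(l)$.

A point $l\in C^G(X)$ lies on no wall exactly when all its semistable points have finite stabilizers. This is equivalent to $X^{ss}(l)=X^s(l)$, because the boundary of an orbit consists of orbits of smaller dimension.

1.3.3 *Proof of Theorem 0.2.2.* (i) There are finitely many functions $m_x$, hence finitely many walls. Since sign classes are connected, every chamber, cell and GIT-equivalence class is a union of sign classes.

(ii) Let $l\in C^G(X)$ lie on no wall, and put
$$D=\{l'\in A: X^s(l)\subset X^s(l')\}.$$
This set is defined by the finitely many inequalities $\varphi<0$ with $\varphi\in\mathcal F_x$, $x\in X^s(l)$. It contains the GIT-equivalence class of $l$.

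Conversely, let $l'\in D$, so that $X^{ss}(l)\subset X^s(l')$. By 1.3.1, every fibre of the quotient map of $X^{ss}(l')$ meets $X^{ss}(l)$. Such a fibre contains an $l'$-stable point, so it is a single orbit. Hence $X^{ss}(l')=X^{ss}(l)$.

The GIT-equivalence classes off the walls are therefore open and convex. They partition the complement of the walls, so they are the chambers. If $l''\in A$ satisfies the weak inequalities $\varphi\le0$, then $[l,l'')\subset D$. This gives the assertion about the closure.

(iii) By (ii) and 1.3.2, it remains to show that $X^{ss}(l)$ is locally constant among the points lying on a given collection of walls and on no others. Let $l'$ be near $l$ and lie on the same walls. Then $X^{ss}(l')\subset X^{ss}(l)$ by 1.2.4 (iii).

A closed orbit of $X^{ss}(l)$ is either stable or has infinite stabilizers. It lies in $X^{ss}(l')$, by 1.2.4 (iii) in the first case and by 1.3.2 in the second. An open invariant subset of $X^{ss}(l)$ containing all closed orbits is the whole set. So $X^{ss}(l')=X^{ss}(l)$. ∎

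1.3.4 *Remark.* The proof shows that the chambers and cells are exactly the connected components of the GIT-equivalence classes. This is the description given after Definition 3.4.5 of **[DH]**.

The wording of **[DH**, 0.2.2**]** is narrower: it admits only those cells whose collection of walls consists of all walls containing a given one. Our statements (i), (ii) and 0.2.4 cover these cells, but (iii) requires the wider meaning. For example, let $(\mathbf C^*)^2$ act on $\mathbf P^3$ with weights $(\pm1,0),(0,\pm1)$. Then $\mathcal O(1)$ lies on exactly two walls, neither containing the other, so it lies in no cell of the narrower kind.

## §2. Crossing a wall

We now keep the hypotheses of Theorem 0.2.4, in the weaker form in which pivotal stabilizers have identity component $\mathbf C^*$. Let $l_-,l_0,l_+$ be as in 0.2.3, and let $\pi:X^{ss}(F)\to Q$ be the quotient.

**2.1** *The two morphisms.*

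2.1.1 *Proof of Theorem 0.2.4* (i). By 1.2.4 (iii) at $l_0$, we have $X^{ss}(C^\pm)=X^s(C^\pm)\subset X^{ss}(F)$. By 1.3.1, the morphisms $f^\pm$ are surjective, and they are isomorphisms over $X^s(F)/G=Q\setminus\Sigma_0$. Since the $m_x$ are convex, $X^s(F)$ contains the nonempty set $X^s(C^+)\cap X^s(C^-)$. So $f^\pm$ are birational, and $\dim Q=\dim X-\dim G$. ∎

**2.1.2 Lemma.** *Let $Y$ be the closed subset of $X^{ss}(F)$ formed by the points with infinite stabilizer. For every $z\in Y$, the orbit $G\cdot z$ is closed in $X^{ss}(F)$ and $G_z^\circ\cong\mathbf C^*$. Moreover $\pi(Y)=\Sigma_0$.*

*Proof.* Suppose first that $z\in Y$ has a closed orbit. Then $H(z)$ contains $F$, while $H(y)$ does not for $y\in\overline{G\cdot z}\setminus G\cdot z$. So $z$ is pivotal for $H(z)$, and $G_z^\circ\cong\mathbf C^*$.

A non-closed orbit in $Y$ would have a closed orbit of dimension at most $\dim G-2$ in its closure, which we have just excluded. Finally, the points of $\Sigma_0$ correspond to the closed orbits which are not stable, that is, to the orbits in $Y$. ∎

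**2.2** *A transversal to a closed orbit.*

2.2.1 Fix $z\in Y$ and an isomorphism $\lambda:\mathbf C^*\to G_z^\circ$. Put $O=G\cdot z$ and $p=\pi(z)$. Let $U$ be the preimage of an affine neighbourhood of $p$. It is affine, and $O$ is closed in it. Let $I\subset\mathfrak m\subset\mathbf C[U]$ be the ideals of $O$ and of $z$. Write $\mathfrak g,\mathfrak g_z$ for the Lie algebras of $G,G_z$.

The surjection $\mathfrak m\to T_z^*O$ has a $G_z$-equivariant linear section. Such a section is a $G_z$-equivariant morphism $e:U\to T_zO$ with $e(z)=0$, whose differential is the identity on $T_zO$. Put $S=e^{-1}(0)$ and
$$S^\circ=\{s\in S:\ \text{the map }\mathfrak g\to T_zO,\ \xi\mapsto de_s(\xi\cdot s),\text{ is onto}\}.$$
This is a $G_z$-invariant open neighbourhood of $z$ in $S$. It is nonsingular, with $T_sS=\ker de_s$.

The displayed map kills $\mathfrak g_z$, because $G_z$ preserves $S$. For $s\in S^\circ$ its kernel is exactly $\mathfrak g_z$, by counting dimensions. Therefore
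$$T_sX=\mathfrak g\cdot s+T_sS,\qquad \{\xi\in\mathfrak g:\xi\cdot s\in T_sS\}=\mathfrak g_z\qquad(s\in S^\circ).\tag{1}$$
By the first equality, the action map $G\times S^\circ\to X$ is smooth, and in particular open. Define
$$W^\pm=\{s\in S:\ \lim_{t\to0}\lambda(t)^{\pm1}\cdot s=z\}.$$

**2.2.2 Lemma.** $\pi^{-1}(p)=G\cdot W^+\cup G\cdot W^-$.

*Proof.* The inclusion $\supset$ is clear. Let $x\in\pi^{-1}(p)$, so that $z\in\overline{G\cdot x}$, and put $E=G\cdot x\cap S^\circ$. For every open neighbourhood $S'$ of $z$ in $S^\circ$, the open set $G\cdot S'$ meets $G\cdot x$. Hence $S'$ meets $E$, and so $z\in\overline E$.

By (1), the Zariski tangent space of $E$ at any point $s$ lies in $\mathfrak g_z\cdot s$, the tangent space of the $\lambda$-orbit of $s$. So every $\lambda$-orbit in $E$ is open in $E$, and there are only finitely many. The closure of one of them contains $z$, and that orbit lies in $W^+$ or in $W^-$. ∎

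Let $a_1,\dots,a_r$ be the weights of $\lambda$ on $T_zS\cong T_zX/T_zO$. Let $n_+$ and $n_-$ be the numbers of positive and of negative weights. As $T_zX=T_zO\oplus T_zS$, the map $I\to T_z^*S$ is onto. We can therefore choose $u_1,\dots,u_r\in I$ which are local coordinates on $S$ at $z$ and satisfy $u_i(\lambda(t)\cdot x)=t^{a_i}u_i(x)$.

**2.2.3 Lemma.** *The sets $W^\pm$ are closed in $U$, and $\mathbf C[W^\pm]$ is the polynomial ring on the $u_i$ with $\pm a_i>0$. The fixed locus $S^\lambda$ has codimension $n_++n_-$ in $S$ at $z$.*

*Proof.* For $\epsilon\in\{+,-,0\}$, consider the locus in $S$ where all $u_i$ with $\operatorname{sign}a_i\ne\epsilon$ vanish. It is nonsingular at $z$, with the remaining $u_i$ as local coordinates. Let $Z^\epsilon$ be its unique irreducible component through $z$. It is $\lambda$-invariant, so $\mathbf C[Z^\epsilon]$ is graded by weight. Taylor expansion gives an injection
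$$\mathbf C[Z^\epsilon]\hookrightarrow\mathbf C[[u_i:\operatorname{sign}a_i=\epsilon]],$$
and a function of weight $d$ expands in monomials of weight $d$.

For $\epsilon=\pm$ there are finitely many monomials of each weight. So $\mathbf C[Z^\pm]$ is the stated polynomial ring, and consequently $Z^\pm\subset W^\pm$. Conversely, let $s\in W^\pm$. Then $t^{\pm a_i}u_i(s)\to0$, so $u_i(s)=0$ unless $\pm a_i>0$. The closure of the $\lambda$-orbit of $s$ in $U$ is irreducible and contains $z$, so it lies in $Z^\pm$.

For $\epsilon=0$ all monomials have weight zero, so $Z^0\subset S^\lambda$. Conversely, the $u_i$ with $a_i\neq0$ vanish on $S^\lambda$. Hence $S^\lambda=Z^0$ near $z$. ∎

**2.2.4 Lemma.** *Put $w(l)=\mu^l(z,\lambda)$. After replacing $\lambda$ by $\lambda^{-1}$ if necessary, we have $w<0$ on $C^+$ and $w>0$ on $C^-$. The group $G_z$ preserves $W^\pm$, and*
$$\pi^{-1}(p)\cap X^s(C^\pm)=G\cdot\big(W^\pm\cap X^s(C^\pm)\big)\neq\emptyset .$$

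*Proof.* For $x\in W^\pm$ we have $\mu^l(x,\lambda^{\pm1})=\pm w(l)$. Taking $x=z$, which is $l_0$-semistable, gives $w(l_0)=0$.

Since $f^+$ is surjective, 2.2.2 shows that $W^+\cup W^-$ contains a $C^+$-stable point. Inverting $\lambda$ if necessary, we may assume that $W^+$ does. Then $w<0$ on $C^+$, and $w(l_-)>0$ by linearity. It follows that $W^-$ has no $C^+$-stable point and $W^+$ has no $C^-$-stable point. Since $f^-$ is surjective, $W^-$ has a $C^-$-stable point, and so $w>0$ on $C^-$. The displayed formula now follows from 2.2.2.

For $g\in G_z$ we have $g\lambda g^{-1}=\lambda^{\pm1}$ and $\mu^{l_+}(z,g\lambda g^{-1})=w(l_+)\neq0$. So $g$ commutes with $\lambda$, and therefore preserves $W^\pm$. ∎

From now on $\lambda=\lambda_z$ is normalized in this way.

**2.3** *The fibres.* We treat $f^+$. The case of $f^-$ is obtained by inverting $\lambda$.

2.3.1 Put $W=W^+$ and $P=(W\setminus\{z\})/G_z$. By 2.2.3,
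$$P=\mathbf P(a_i: a_i>0)\big/(G_z/G_z^\circ).$$
This is an irreducible projective variety of dimension $n_+-1$. It is a weighted projective space when $G_z\cong\mathbf C^*$.

Let $L$ be an ample bundle with class in $C^+$. Then $\lambda$ acts on $L_z$ with weight $q=-w(L)>0$. Choose a section $\tau$ of $L$ over $W$ which is a $G_z$-eigenvector and has $\tau(z)\neq0$. Its zero set is closed, is $\lambda$-invariant and misses $z$, so it is empty. The $\lambda$-invariant sections of $L^n$ over $W$ are therefore the $h\tau^n$, where $h$ is a weighted homogeneous polynomial of degree $nq$. Consequently
$$P=\operatorname{Proj}\bigoplus_{n\ge0}\Gamma(W,L^n)^{G_z}.$$

**2.3.2 Lemma.** *For every $n\geq 0$, the restriction map $\Gamma(U,L^n)^G\to\Gamma(W,L^n)^{G_z}$ is surjective.*

*Proof.* Put $B=\Gamma(U,L^n)$ and $B'=\Gamma(W,L^n)$, and let $\mathfrak n\subset\mathbf C[W]$ be the ideal of $z$. The $u_i$ lie in $I$ and generate $\mathfrak n$. Since $U$ is affine, restriction therefore maps $I^kB$ onto $\mathfrak n^kB'$ for each $k\ge0$. Consider
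$$(I^kB)^G\to(I^kB/I^{k+1}B)^G\to(I^kB/\mathfrak mI^kB)^{G_z}\to(\mathfrak n^kB'/\mathfrak n^{k+1}B')^{G_z}.$$
The first and third maps are onto by complete reducibility. The module $I^kB/I^{k+1}B$ consists of the sections of a homogeneous vector bundle on $O=G/G_z$, and the second map is evaluation at $z$. It is onto because a $G_z$-fixed vector $v$ of the fibre extends to the invariant section $g\cdot z\mapsto g\cdot v$.

So if a $G_z$-invariant section on $W$ vanishes to order at least $k$ at $z$, we can subtract the restriction of a $G$-invariant section to make it vanish to order at least $k+1$. After $nq+1$ steps nothing is left, because a polynomial of weighted degree $nq$ which lies in $\mathfrak n^{nq+1}$ is zero. ∎

**2.3.3 Proposition.** *The fibre $\Phi=(f^+)^{-1}(p)$ is isomorphic to $P$.*

*Proof.* Let $P^\circ\subset P$ be the open set $(W\cap X^s(C^+))/G_z$. By 2.2.4 it is nonempty, and the inclusion of $W$ in $X$ induces a surjective morphism $j:P^\circ\to\Phi$.

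Choose $n>0$ such that a basis of $\Gamma(W,L^n)^{G_z}$ has no common zero on $W\setminus\{z\}$ and embeds $P$ in $\mathbf P^N$. By 2.3.2, extend this basis to $G$-invariant sections $\sigma_0,\dots,\sigma_N$ on $U$. They have no common zero on $G\cdot(W\setminus\{z\})$. Hence $(\sigma_0:\dots:\sigma_N)$ descends to a morphism $\psi$ from a neighbourhood of $\Phi$ in $X^s(C^+)/G$ to $\mathbf P^N$.

By construction, $\psi\circ j$ is the inclusion $P^\circ\subset\mathbf P^N$. As $j$ is surjective, $\psi$ maps $\Phi$ into $P^\circ$ and is inverse to $j$. So $P^\circ\cong\Phi$ is complete. Being a nonempty open subset of the irreducible variety $P$, it equals $P$. ∎

**2.4** *Weights and dimensions.*

**2.4.1 Lemma.** *The weights of $\lambda_z$ on $T_zX/T_z(G\cdot z)$ are a $G$-invariant, locally constant function of $z\in Y$. The codimension of $Y$ in $X$ at $z$ is $n_++n_-$.*

*Proof.* Invariance is clear. Fix $z$, and let $\lambda=\lambda_z$ and $S^\circ$ be as above. By (1), the stabilizer of any $s\in S^\circ$ has its Lie algebra inside $\mathfrak g_z$. So $Y\cap S^\circ=(S^\circ)^\lambda$, and the preimage of $Y$ under the smooth map $G\times S^\circ\to X$ is $G\times(S^\circ)^\lambda$. The codimension is now given by 2.2.3.

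Since this map is open, every point of $Y$ near $z$ is conjugate to a point $s\in(S^\circ)^\lambda$ near $z$. The weights of $\lambda$ on the fibres of an equivariant vector bundle are locally constant on the fixed locus. Applied to $L$, this gives $\lambda_s=\lambda$. Applied to the tangent bundle of $S^\circ$, it shows that $T_sS$ has the weights $a_1,\dots,a_r$. Finally $T_sS\cong T_sX/T_s(G\cdot s)$ by (1), because $\mathfrak g_z\cdot s=0$. ∎

2.4.2 *Proof of Theorem 0.2.4* (ii) *and* (iii). By 2.4.1, the weights divide $Y$ into finitely many disjoint closed invariant sets. Their images under $\pi$ are disjoint and closed, and they cover $\Sigma_0$. So the weights are constant over each connected component $\Sigma_0'$. Together with 2.3.3 this proves (ii), including the version with finite groups, and gives $d_\pm=n_\pm-1$.

By 2.1.2, the fibres of $Y\to\Sigma_0$ are single orbits of dimension $\dim G-1$. Therefore
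$$\dim\Sigma_0'=(\dim X-n_+-n_-)-(\dim G-1).$$
Since $\dim Q=\dim X-\dim G$, we obtain
$$\operatorname{codim}\Sigma_0'=n_++n_--1=d_++d_-+1.\qquad ∎$$

2.4.3 *Remark.* Our definition of a truly faithful wall is that of **[DH**, 4.1.1**]**, without the condition on the codimension. The introduction of **[DH]** treats "$\dim G_x=1$" and "$G_x\cong\mathbf C^*$" as the same condition. Under the first one, the stabilizer of a closed orbit in $Y$ is reductive by Matsushima's theorem that $G/K$ is affine only for reductive $K$ **[Ma]**. Its identity component is then $\mathbf C^*$, and the proof above gives the version with finite groups.

The finite group cannot be omitted in that case. Let $(\mathbf C^*)^2$ act on $\mathbf P^5$ with weights
$$(0,1),\ (0,-2),\ (1,0),\ (1,1),\ (1,2),\ (-1,1),$$
and take $l_0=\mathcal O(1)$. Then $Y$ is the orbit of $(1:1:0:0:0:0)$, whose stabilizer is $\mathbf C^*\times\mathbf Z/3$. One of the two fibres is the quotient of $\mathbf P^2$ by $\mathbf Z/3$ acting with weights $-1,0,1$. This surface has three quotient singularities of order $3$, whereas the singularities of a weighted projective plane have pairwise coprime orders.
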